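\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\NP}{{\sf NP}}
\newcommand{\W}{{\sf W}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Short Proofs for the Hadwiger Number of\\ Graphs with Small Chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golovach, Heggernes, van 't Hof and Paul proved that the order of a largest complete minor is computable in polynomial time for cographs and for bipartite permutation graphs, and is \NP-hard to compute for co-bipartite graphs. We give a short, self-contained proof of this result. For cographs, one number per node of the cotree decides in linear time whether $K_p$ is a minor. For bipartite permutation graphs, and indeed for all convex bipartite graphs, a $K_p$ minor amounts to a chain of nested intervals, which can be found in quadratic time. We also give shorter proofs of the same authors' results on minors of bounded diameter. In particular, their time bound for AT-free graphs holds for every graph with a dominating pair.
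\end{abstract}

\section{Introduction}
\label{sec:intro}

The largest order of a complete minor of a graph $G$ is called its Hadwiger number, $h(G)$. The name comes from Hadwiger's conjecture~\cite{Hadwiger43} that $h(G)$ bounds the chromatic number from above, to which a recent preprint announces a counterexample~\cite{OpenAI26}. The {\sc Hadwiger Number} problem asks, for a graph $G$ with $n$ vertices and $m$ edges and an integer $p$, whether $h(G)\geq p$. Eppstein~\cite{Eppstein09} proved it \NP-complete, and Fomin et al.~\cite{FominLMSZ20} ruled out $n^{o(n)}$-time algorithms under the Exponential Time Hypothesis.

Golovach, Heggernes, van 't Hof and Paul~\cite{GHHP} examined the problem on graphs without long induced cycles. Their main result is that it is solvable in $O(n^3)$ time on cographs and in $O((n+m)mn^4)$ time on bipartite permutation graphs, and that it is \NP-complete on co-bipartite graphs. Both algorithms rest on structural lemmas showing that it suffices to contract a matching. For cographs, a table indexed by the size of this matching is then computed at each node of the cotree. For bipartite permutation graphs, the problem is reduced to a problem called {\sc Clique-Matching}, which is solved by guessing an edge, preprocessing, and running a dynamic program with three indices.

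Clique-matchings are also known as connected matchings~\cite{PlummerST03}. Jobson, K\'ezdy and White~\cite{JobsonKW14} used an edge elimination ordering to find maximum connected matchings, and the Hadwiger number, in polynomial time on the larger class of chordal bipartite graphs. They also related connected matchings to triangular submatrices, a pattern that reappears in Lemma~\ref{lem:tower} below.

\medskip

In Section~\ref{sec:main}, we prove the main result of~\cite{GHHP} with better running times and with no preliminary structure theory. For cographs, we fix $p$ and maximize the number of one-vertex branch sets. This quantity adds up across a join, subject to a single inequality. The inequality is the count behind the known bound $h(G)\leq(n+\omega(G))/2$, where $\omega(G)$ is the clique number~\cite{Ivanco88,Stiebitz92} (see also~\cite[Lemma~2.3]{Wood07}). It is attained by pairing vertices across the join, a construction also used in~\cite{GHHP}. For bipartite permutation graphs, we work with arbitrary branch sets. A minimal interval meeting all of them lies in the neighborhood of a vertex of one of them. Removing that branch set and repeating gives a chain of intervals, and such chains characterize complete minors. Our hardness reduction is that of~\cite{GHHP} with the variable gadgets removed.

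In Section~\ref{sec:diam}, we turn to the remaining theorems of~\cite{GHHP}, which concern contracting a graph to diameter at most $s$. For AT-free graphs we keep three ideas from that paper: the use of a dominating pair, the resulting upper bound on the number of contractions, and the search for a path to contract by guessing its ends. One exchange argument then replaces the analysis of ``satisfying paths'' and the separate treatment of the two critical budgets. For chordal graphs we merge the three reductions of~\cite{GHHP} into one.

Apart from classical hardness results, the only facts we import are that cotrees, convex orderings and dominating pairs exist and can be found efficiently.

\section{Preliminaries}\label{sec:defs}

All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\dist$ for distance in the input graph. For vertices $x,y$ of a path $R$, the subpath between them is $R[x,y]$. Concatenation of walks is written with $+$. For $S\subseteq E(G)$, the graph $G/S$ arises by contracting all edges of $S$. Two disjoint vertex sets are \emph{adjacent} if some edge joins them.

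The disjoint union of $G_1$ and $G_2$ is $G_1\oplus G_2$. Their \emph{join} $G_1\otimes G_2$ has in addition all edges between $V(G_1)$ and $V(G_2)$. The \emph{cographs} are the graphs built from single vertices by these two operations. A binary tree describing such a construction, a \emph{cotree}, can be found in linear time~\cite{CorneilPS85}.

A bipartite graph with sides $A$ and $B$ is \emph{convex} if $B$ has a linear order in which $N(a)$ is an interval for every $a\in A$. Every bipartite permutation graph is convex~\cite{SpinradBS87}, and a suitable order of a convex graph can be found in linear time~\cite{BoothL76}.

Vertices $u,v$ form a \emph{dominating pair} if, for every $(u,v)$-path $P$, each vertex of the graph lies on $P$ or has a neighbor on $P$. Every connected AT-free (asteroidal triple-free) graph has a dominating pair, and one can be found in linear time~\cite{CorneilOS97,CorneilOS99}. We use no other property of AT-free graphs.

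\medskip
\noindent
{\bf Models.}
A \emph{model} in $G$ is a possibly empty family of pairwise disjoint and pairwise adjacent nonempty vertex sets, called \emph{bags}, each inducing a connected subgraph. Thus $h(G)$ is the largest number of bags in a model. As in~\cite{GHHP}, bags of size one and two are called \emph{singletons} and \emph{edge-bags}, and a \emph{clique-matching} is a model consisting of edge-bags. Every bag other than a singleton uses at least two vertices. Hence, if a model in an $n$-vertex graph has at least $p$ bags, of which $\sigma$ are singletons, then
\begin{equation}\label{eq:count}
n+\sigma\geq 2p.
\end{equation}

\section{Computing the Hadwiger Number}\label{sec:main}

The three subsections are independent of each other.

\subsection{Hadwiger number of cographs}\label{sec:cographs}

For any integer $p$, let $\sigma_p(G)$ be the largest number of singletons in a model of $G$ with at least $p$ bags, or $-\infty$ if there is no such model. So $h(G)\geq p$ exactly when $\sigma_p(G)$ is finite. Clearly $\sigma_p(K_1)$ equals $1$ if $p\leq 1$, and $-\infty$ otherwise. The bags of a model all lie in one component, so
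\[
\sigma_p(G_1\oplus G_2)=\max\{\sigma_p(G_1),\sigma_p(G_2)\}.
\]

\begin{lemma}\label{lem:join}
Let $G$ be a cograph on $n$ vertices and let $p$ be an integer.
\begin{itemize}
\item[i)] Suppose that $G=G_1\otimes G_2$. Put $n_i=|V(G_i)|$, $\alpha=\sigma_{p-n_2}(G_1)$ and $\beta=\sigma_{p-n_1}(G_2)$. Then
\[
\sigma_p(G)=\begin{cases}\alpha+\beta&\text{if } n+\alpha+\beta\geq 2p,\\ -\infty&\text{otherwise.}\end{cases}
\]
\item[ii)] If $\sigma_p(G)$ is finite, then $G$ has a model consisting of $\sigma_p(G)$ singletons and $\max\{p-\sigma_p(G),0\}$ edge-bags.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$. Statement ii) is trivial for $K_1$ and is inherited by disjoint unions, so let $G=G_1\otimes G_2$.

Take any model with at least $p$ bags. At most $n_2$ of its bags meet $G_2$, so at least $p-n_2$ lie in $G_1$. It therefore has at most $\alpha$ singletons in $G_1$, and likewise at most $\beta$ in $G_2$. Thus $\sigma_p(G)\leq\alpha+\beta$, and by~\eqref{eq:count} such a model can exist only if $n+\alpha+\beta\geq 2p$.

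Conversely, let $n+\alpha+\beta\geq 2p$. By symmetry we may assume $n_1-\alpha\leq n_2-\beta$. By induction, $G_2$ has a model with $\beta$ singletons and $e=\max\{p-n_1-\beta,0\}$ edge-bags. The number of vertices of $G_2$ that it leaves unused is
\[
n_2-\beta-2e\geq n_1-\alpha .
\]
Indeed, for $e=0$ this is our assumption, and for $e>0$ it is equivalent to $n+\alpha+\beta\geq 2p$. Now add $n_1$ new bags: keep the vertices of an $\alpha$-vertex clique of $G_1$ as singletons, and pair every other vertex of $G_1$ with its own unused vertex of $G_2$. Every new bag meets $G_1$, and every bag other than the new singletons meets $G_2$, so the result is a model. It has at least $(p-n_1)+n_1=p$ bags, of which $\alpha+\beta$ are singletons and the rest are edge-bags. This proves i), and discarding surplus edge-bags proves ii).
\end{proof}

\begin{theorem}\label{thm:cograph}
On cographs, {\sc Hadwiger Number} is solvable in $O(n+m)$ time.
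\end{theorem}

\begin{proof}
Compute a cotree and evaluate $\sigma_p(G)$ by the formulas above. The recursion visits each of the $2n-1$ nodes once, with a single value of the index, and spends constant time there.
\end{proof}

Binary search on $p$ gives $h(G)$ itself in $O(m+n\log n)$ time.

\subsection{Hadwiger number of bipartite permutation graphs}\label{sec:bip-perm}

Throughout this subsection, $G$ is a convex bipartite graph with sides $A$ and $B$, and intervals are intervals of the ordered set $B$. A vertex $a\in A$ \emph{covers} an interval $J$ if $J\subseteq N(a)$. Let $c(J)$ be the number of vertices covering $J$. A \emph{tower} is a chain of intervals $J_1\subset\dots\subset J_q$ with $|J_j|=j$ for all $j$.

\begin{lemma}\label{lem:peel}
Suppose that an interval $I$ meets all $q\geq 1$ bags of a model. Then there are a numbering $W_1,\dots,W_q$ of the bags and a tower $J_1\subset\dots\subset J_q$ inside $I$ such that $J_1\subseteq W_1$ and, for each $j\geq 2$, some vertex of $W_j$ covers~$J_j$.
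\end{lemma}

\begin{proof}
This is clear for $q=1$, so let $q\geq 2$. Shrink $I$ to a minimal interval meeting every bag. Then $|I|\geq q$, and we call its ends $l<r$. By minimality, some bag $W$ meets $I$ only in $l$, and some bag $W'$ meets $I$ only in $r$. These bags are connected and adjacent, so $G[W\cup W']$ contains an $(l,r)$-path. No vertex of $B$ on this path lies strictly between $l$ and $r$. Hence some vertex $a\in A$ on the path has one neighbor that is at most $l$ and another that is at least $r$. By convexity, $a$ covers $I$.

Let $W_q$ be the bag containing $a$, and apply induction to $I$ and the other $q-1$ bags. Since $|I|\geq q$, we can extend $J_{q-1}$ by one vertex to an interval $J_q\subseteq I$, and $a$ covers $J_q$.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $p\geq 3$ and $k\geq 1$.
\begin{itemize}
\item[i)] $h(G)\geq p$ if and only if some tower $J_1\subset\dots\subset J_{p-1}$ satisfies $c(J_j)\geq p+1-j$ for $2\leq j\leq p-1$.
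\item[ii)] $G$ has a clique-matching with $k$ edges if and only if some tower $J_1\subset\dots\subset J_k$ satisfies $c(J_j)\geq k+1-j$ for $1\leq j\leq k$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Take a model with $p$ bags. If they all meet $B$, apply Lemma~\ref{lem:peel} with $I=B$. Otherwise some bag is a singleton $W_p=\{a\}$ with $a\in A$. Then $N(a)$ meets the other $p-1$ bags, and we apply Lemma~\ref{lem:peel} to those with $I=N(a)$. In both cases, for $2\leq j\leq p-1$, each of the $p+1-j$ bags $W_j,\dots,W_p$ contains a vertex covering $J_j$.

Conversely, given the tower, write $J_j=\{b_1,\dots,b_j\}$. Choose distinct vertices $a_p,a_{p-1},\dots,a_2$, in this order, so that $a_p$ covers $J_{p-1}$ and $a_j$ covers $J_j$ for $j<p$. This is possible because only $p-j$ vertices are chosen before $a_j$. As $a_j$ is adjacent to $b_i$ whenever $i\leq j$, the sets
\[
\{b_1\},\ \{a_2,b_2\},\ \dots,\ \{a_{p-1},b_{p-1}\},\ \{a_p\}
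\]
form a model.

ii) Apply Lemma~\ref{lem:peel} to the clique-matching with $I=B$. As $W_1$ is an edge, it too contains a vertex covering $J_1$, so $c(J_j)\geq k+1-j$ for all $j$. Conversely, choose $a_k,\dots,a_1$ greedily as above and take the edges $a_jb_j$.
\end{proof}

\begin{theorem}\label{thm:perm}
On convex bipartite graphs, and in particular on bipartite permutation graphs, {\sc Hadwiger Number} is solvable in $O(n^2)$ time. So is {\sc Clique-Matching}, which asks for a clique-matching with $k$ edges.
\end{theorem}

\begin{proof}
For a fixed $l\in B$, count the neighbors of $l$ according to their last neighbor in $B$. Suffix sums then give $c(J)$ for all intervals $J$ starting at $l$, in $O(n)$ time. So all values $c(J)$ are known after $O(n^2)$ steps.

The case $p\leq 2$ is trivial. For $p\geq 3$, mark all one-vertex intervals. In order of increasing size, mark a longer interval $J$ if $c(J)\geq p+1-|J|$ and deleting one of its two ends leaves a marked interval. By Lemma~\ref{lem:tower}, $h(G)\geq p$ if and only if an interval of size $p-1$ is marked. For {\sc Clique-Matching}, require $c(J)\geq k+1-|J|$ of every marked interval, including those of size one, and look for a marked interval of size $k$.
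\end{proof}

\subsection{Hadwiger number of co-bipartite graphs}\label{sec:cobip}

A graph is \emph{co-bipartite} if its vertex set is the union of two cliques.

\begin{theorem}\label{thm:cobip}
On co-bipartite graphs, {\sc Hadwiger Number} is \NP-complete.
\end{theorem}

\begin{proof}
A model is a certificate, so the problem is in \NP. An instance of the \NP-complete problem {\sc Set Splitting}~\cite[SP4]{GareyJ79} is a nonempty family $\mathcal F$ of subsets of a set $X$. It asks for disjoint sets $X_1,X_2\subseteq X$ that both meet every member of $\mathcal F$. Let $G$ consist of the clique $X$ and a second clique $Y$ that contains $2|X|$ copies of each $F\in\mathcal F$. The neighbors in $X$ of a copy of $F$ are the elements of $F$. Put $p=|Y|+2$.

A solution $X_1,X_2$, together with the vertices of $Y$ as singletons, is a model with $p$ bags. Conversely, in any model with $p$ bags, some two bags $X_1,X_2$ avoid $Y$. By~\eqref{eq:count}, at most $2n-2p<2|X|$ vertices fail to be singletons of the model. So every $F\in\mathcal F$ has a copy that is a singleton. This copy is adjacent to $X_1$ and to $X_2$, so both meet $F$.
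\end{proof}

\section{Minors of Bounded Diameter}\label{sec:diam}

The following problem was studied in~\cite{GHHP}.

\medskip
\indent {\sc $s$-Club Contraction}\\
\indent {\it Instance:} A graph $G$ and an integer $k\geq 1$.\\
\indent {\it Question:} Is there a set $S$ of at most $k$ edges with $\diam(G/S)\leq s$?

\medskip
\noindent
We call such a set $S$ a \emph{solution}. If $G$ is connected, then a solution exists exactly when $G$ has a minor of diameter at most $s$ on at least $n-k$ vertices. Indeed, absorbing deleted vertices into adjacent branch sets and restoring deleted edges turns a minor into a contraction without increasing the diameter. The results below therefore also apply to finding a largest minor of diameter at most $s$, one component at a time.

\subsection{$s$-Club Contraction for AT-free graphs}\label{sec:AT}

Small budgets need no assumption on the structure of the graph.

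\begin{lemma}\label{lem:small}
For connected $G$ and $k\leq 5$, {\sc $s$-Club Contraction} is solvable in $O(m^4n^3)$ time.
\end{lemma}

\begin{proof}
After trying all choices for all but one of the edges, it suffices to handle $k=1$ in $O(n^3)$ time. Compute all distances. The only nontrivial case is $\diam(G)=s+1$, where we need an edge $pq$ that lies on a shortest $(x,y)$-path for every pair $x,y$ at distance $s+1$. For one pair, this holds exactly when $p$ and $q$ each lie on a shortest $(x,y)$-path and $\dist(x,p)\neq\dist(x,q)$. The vertices meeting the first condition for all pairs are found in $O(n^3)$ time. The second condition does not involve $y$, so it takes $O(n)$ time per edge.
\end{proof}

Now let $s\geq 2$, let $G$ be a connected graph with a dominating pair $u,v$, and put $d=\dist(u,v)$. Fix a shortest path between each two vertices, and let $P_0$ be the one from $u$ to $v$. A \emph{candidate} is an edge set made up of two paths of length two, the fixed shortest path from an end of one to an end of the other, and at most one further edge.

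\begin{lemma}\label{lem:exchange}
Suppose that $6\leq k\leq d-s+1$ and that a solution exists. Then some solution is a candidate, or contains the first $k-5$ edges of $P_0$, or contains the last $k-5$ edges of $P_0$.
\end{lemma}

\begin{proof}
Let $S$ be a solution. Adding edges if necessary, assume $|S|=k$. Give the edges of $S$ \emph{cost} $0$ and all other edges cost $1$. Let $\delta(x,y)$ be the least cost of an $(x,y)$-walk. This is the distance in $G/S$, so $\delta(x,y)\leq s$. Every $(u,v)$-path has at least $d\geq s+k-1$ edges, and therefore
\begin{equation}\label{eq:miss}
\text{a $(u,v)$-walk of cost at most $s+i$ misses at most $i+1$ edges of $S$.}
\end{equation}

Let $R$ be a cheapest $(u,v)$-path, with its vertices ordered by $\preceq$ from $u$ to $v$. Its subpaths are cheapest as well. Put $F=S\setminus E(R)$. By~\eqref{eq:miss}, $|F|\leq 1$, and $F=\emptyset$ if $\delta(u,v)<s$. Let $e_1,\dots,e_t$ be the edges of $S$ on $R$, in order, so that $t\geq 5$. Let $w$ be the first end of $e_3$ and $w'$ the last end of $e_{t-2}$. Then $w\prec w'$, and exchanging $u$ with $v$ exchanges $w$ with $w'$.

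\medskip
\noindent
{\bf Claim 1.} {\it If $x\in N[u]$ and $z\succeq w$, then some cheapest $(x,z)$-walk has the form $P+R[p,z]$, where $p\preceq w$ and $P$ uses no edge of $R$.}

\begin{proof}[Proof of Claim~1]
Follow a cheapest $(x,z)$-path to its first vertex $p$ on $R$, and call this segment $P$. Then $P+R[p,z]$ is a cheapest walk, so we are done if $p\preceq w$. Otherwise $ux$ is an edge outside $R$, and the walk $ux+P+R[p,v]$ misses $e_1,e_2,e_3$. By~\eqref{eq:miss} it costs at least $s+2\geq\delta(u,p)+\delta(p,v)+2$. Hence $P$ costs at least $\delta(u,p)+1$, and so $xu+R[u,z]$ is also a cheapest walk.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Define $a(z)=\max_{x\in N[u]}\delta(x,z)$ and $b(z)=\max_{y\in N[v]}\delta(y,z)$.

\medskip
\noindent
{\bf Claim 2.} {\it If $w\preceq z\preceq w'$, then $a(z)+b(z)\leq s$.}

\begin{proof}[Proof of Claim~2]
Let $P$ be a cheapest path from $x\in N[u]$ to $y\in N[v]$. It contains a vertex $z'$ of $R$, since otherwise $ux+P+yv$ would cost at most $s+2$ and miss $e_1,\dots,e_t$, contrary to~\eqref{eq:miss}. By symmetry, assume $z'\succeq z$. By Claim~1, some cheapest $(x,z')$-walk passes through $z$. Hence $\delta(x,z)+\delta(z,y)=\delta(x,y)\leq s$.
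\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

\noindent
{\em Case 1: $b(w')=s$ or $a(w)=s$.} By symmetry, assume $b(w')=s$. By Claim~2, $\delta(u,w')=0$. So the set $C=\{x\mid\delta(u,x)=0\}$ contains $R[u,w']$, and the only edges of $S$ that can lie outside $G[C]$ are $e_{t-1}$, $e_t$ and the edge of $F$. Choose $y\in N[v]$ with $\delta(u,y)=s$, taking $y=v$ if possible. Then $y=v$ or $F=\emptyset$.

Let $x\notin C$. A cheapest $(x,y)$-path avoids $C$, as otherwise it would cost at least $1+s$. It thus has at most $s+2+|F|$ edges. Hence $\dist(x,v)\leq s+3$, and $\dist(u,x)\geq d-s-3\geq k-4$. It follows that the first $k-5$ edges of $P_0$ lie in $G[C]$. Extend them to a spanning tree of $G[C]$, and substitute this tree for the edges of $S$ in $G[C]$. This neither changes $G/S$ nor enlarges $S$.

\medskip
\noindent
{\em Case 2: $b(w')<s$ and $a(w)<s$.} Let $z$ be the first vertex of $R[w,w']$ with $b(z)<s$. If $z\neq w$, then its predecessor $z'$ has $a(z')=0$ by Claim~2, so $a(z)\leq 1$. Whether or not $z=w$, the numbers $a=a(z)$ and $b=b(z)$ thus satisfy
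\[
a\leq s-1,\qquad b\leq s-1,\qquad a+b\leq s.
\]

Slide $e_1,\dots,e_t$ along $R$ toward $z$. That is, let $Q=q_0\dots q_t$ be the subpath of $R$ through $z$ whose number of edges on each side of $z$ equals the number of edges $e_i$ on that side. Then
\begin{equation}\label{eq:slide}
\text{every subpath $R[p,z]$ has at least as many edges in $Q$ as in $S$.}
\end{equation}
Exactly two edges $e_i$ precede $w$ and exactly two follow $w'$, so we have $w\preceq q_2\preceq z\preceq q_{t-2}\preceq w'$. Obtain a walk $Q'$ from $Q$ by replacing $Q[q_2,q_{t-2}]$ with the fixed shortest path between its ends. Then $S'=E(Q')\cup F$ is a candidate with at most $k$ edges. We show that $H=G/S'$ has diameter at most $s$. Let $q^*$ be the vertex of $H$ into which $Q'$ is contracted.

Call a vertex of $G$ \emph{left} if it belongs to $N[p]$ for some $p\prec q_0$, and \emph{right} if it belongs to $N[p]$ for some $p\succ q_t$. The walk $R[u,q_0]+Q'+R[q_t,v]$ contains a $(u,v)$-path and so dominates $G$. Hence every other vertex is within distance $1$ of $q^*$ in $H$.

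The path $R[u,q_0]$ has length $\delta(u,z)\leq a$. So two left vertices are at distance at most $(a-1)+2\leq s$, and a left vertex outside $N[u]$ is within distance $a$ of $q^*$. For $x\in N[u]$, take the walk $P+R[p,z]$ of Claim~1, which costs at most $a$. Every edge of $S$ on $P$ is in $F\subseteq S'$. Since $p\preceq q_2$, the distance from $p$ to $q^*$ in $H$ is at most the number of edges of $R[p,z]$ outside $Q$. By~\eqref{eq:slide}, this is at most the cost of $R[p,z]$. So $x$ too is within distance $a$ of $q^*$.

Symmetrically, right vertices are within distance $s$ of each other and within distance $b$ of $q^*$. Every remaining pair of vertices is joined through $q^*$ by a walk of length at most $\max\{a+b,\,a+1,\,b+1,\,2\}\leq s$.
\end{proof}

\begin{theorem}\label{thm:cc}
Given a connected graph with a dominating pair, {\sc $s$-Club Contraction} is solvable in $O(m^4n^3)$ time, even when $s\geq 2$ is part of the input. In particular, this bound holds for AT-free graphs.
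\end{theorem}

\begin{proof}
A disconnected graph has no solution, and in a connected AT-free graph we can find a dominating pair. If $k\geq d-s+2$, then we can contract $P_0$ to a dominating path of length at most $s-2$, so the answer is yes. If $k\leq 5$, we use Lemma~\ref{lem:small}. Otherwise Lemma~\ref{lem:exchange} applies. We contract the first $k-5$ edges of $P_0$ and use Lemma~\ref{lem:small} with budget $5$, and we do the same with the last $k-5$ edges. Finally, we test every candidate with at most $k$ edges. There are $O((mn)^2m)$ candidates, and each is tested in $O(mn)$ time by breadth-first search from every vertex.
\end{proof}

\subsection{$s$-Club Contraction for chordal graphs}\label{sec:chord}

For completeness, we include a version of the reductions of~\cite{GHHP} that treats all values of $s$ at once.

\begin{theorem}\label{thm:chordal}
For each fixed $s\geq 2$, {\sc $s$-Club Contraction} on chordal graphs is \NP-complete, and $\W[2]$-hard with parameter $k$. For $s=2$, both statements hold on split graphs.
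\end{theorem}

\begin{proof}
Membership in \NP\ is clear. {\sc Hitting Set} asks whether some set of at most $k$ elements of $U$ meets all members of a family $\mathcal F$ of nonempty subsets of $U$. It is \NP-complete~\cite{GareyJ79} and $\W[2]$-hard with parameter $k$~\cite{DowneyF13}.

Put $r=\lfloor s/2\rfloor$ and $r'=\lceil s/2\rceil$, and start with a clique $U\cup\{x\}$. For each $F\in\mathcal F$, add $2k+1$ \emph{$F$-legs}: paths on $r$ new vertices whose first vertex is adjacent to the elements of $F$. Add also $2k+1$ \emph{$x$-legs}: paths on $r'$ new vertices whose first vertex is adjacent to $x$. If $s$ is odd, make the first vertices of the $x$-legs pairwise adjacent. Deleting each leg from its last vertex inward removes only simplicial vertices, so the graph is chordal. For $s=2$ it is split.

Contract the edges from $x$ to a hitting set. The vertices of the $x$-legs are then within distance $r'$ of $x$ and within distance $s$ of each other, and all other vertices are within distance $r$ of $x$. So the diameter is at most $s$.

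Conversely, let $S$ be a solution, and let $C$ be the set of at most $k+1$ vertices merged with $x$, including $x$. Let $F\in\mathcal F$. As $S$ touches at most $2k$ vertices, some $x$-leg and some $F$-leg are untouched. Every path between their last vertices passes through $x$. In $G/S$ the last vertex of the $x$-leg is at distance $r'$ from $C$, so the last vertex of the $F$-leg is at distance at most $r$ from $C$. This forces $C$ to meet $F$. Thus $C\cap U$ is a hitting set of size at most $k$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

Theorems~\ref{thm:cograph}--\ref{thm:chordal} contain the five theorems of~\cite{GHHP}, together with its corollary on the Hadwiger number of bipartite permutation graphs. The proofs of Lemmas~\ref{lem:join} and~\ref{lem:tower} also show that, in cographs and in convex bipartite graphs, a largest complete minor can be formed from singletons and edge-bags. In~\cite{GHHP} this fact is the starting point; here it is a by-product.

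Our arguments do not answer the question, raised in~\cite{GHHP}, of whether {\sc Hadwiger Number} is solvable in polynomial time on all permutation graphs. It would also be interesting to know how far the running time in Theorem~\ref{thm:cc} can be lowered.

\end{document}
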